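\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hf}{\frac12}

\title{Deriving three-dimensional quiver dualities\\ from two-dimensional bosonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known non-supersymmetric dualities between non-Abelian Chern-Simons quivers assume the 3d bosonization conjectures. We replace this assumption with an exact lattice identity. When one direction of space is discretized, an $SU(N)$ node with fermions and scalars and its $U(k)$ dual are two ways of writing a single two-dimensional gauge theory. The identity holds for all ranks, levels and numbers of flavors, and the flavor symmetries may be gauged. It gives exact lattice versions of Aharony's dualities, the master duality, and node-by-node dualization, including a Bose/Bose duality for every acyclic quiver. Each side has the expected continuum limit where it is weakly coupled. The scalar potential is an output of the derivation. Its minima give the Higgsing pattern previously assumed within the flavor bound, and a Grassmannian beyond it.
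\end{abstract}

\section{Introduction}

Level/rank duality identifies the Chern-Simons (CS) theories $SU(N)_{-k}$ and $U(k)_N$. It follows from a two-dimensional fact: the two current algebras fit together inside $Nk$ free complex fermions \cite{NS,NT,HS}.

The extension to CS theories with matter is conjectural. It grew out of large $N$ computations \cite{Giombi,AGY}, and its general unitary form is the ``master duality'' of Benini and Jensen \cite{Benini,Jensen},
\begin{equation}\label{master}
\begin{array}{c} SU(N)_{-k+N_f/2}\ \text{with}\\ N_f\text{ fermions and }N_s\text{ scalars}\end{array}
\quad\leftrightarrow\quad
\begin{array}{c} U(k)_{N-N_s/2}\ \text{with}\\ N_f\text{ scalars and }N_s\text{ fermions.}\end{array}
\end{equation}
The cases $N_s=0$ and $N_f=0$ are Aharony's dualities \cite{Aharony}. The conjecture comes with flavor bounds $N_f\le k$ and $N_s\le N$. Komargodski and Seiberg proposed an extension past the bound, with a phase of broken flavor symmetry \cite{KS}.

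Jensen and Karch \cite{JK} gauged the flavor symmetry in Aharony's dualities and obtained dualities between quivers, in which one node is dualized at a time. Later work used \eqref{master} to treat long linear quivers \cite{ABK}, added flavors and real gauge groups \cite{ABCK}, and went past the flavor bound \cite{ABCK,ACK}. All of these results assume the single-node duality. They also assume a scalar potential with the right Higgsing pattern and, where both kinds of matter appear, a scalar-fermion coupling of the right sign.

Microscopic derivations cover much less. The Abelian dualities have been obtained from coupled wires \cite{MAM} and on a Euclidean lattice \cite{CSWR}. The lattice method extends to non-Abelian groups at level one, where the other side consists of free fermions \cite{CZ,JBY}. In \eqref{master} this is the case $N=1$, $N_s=0$, $N_f\le k$. Flows from supersymmetric theories reach the planar limit, but start from another duality \cite{GY}.

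In this note we give a microscopic derivation for all $N,k\ge1$ and $N_f,N_s\ge 0$, and for quivers. We keep two dimensions continuous and discretize the third. We then show that the two sides of \eqref{master}, regularized in this way, are the same quantum field theory for every lattice size and all values of the couplings. Both come from a chain of chiral fermions coupled alternately to two-dimensional $SU(N)$ and $U(k)$ gauge fields. Integrating out the $U(k)$ fields gives the $SU(N)$ theory, and integrating out the $SU(N)$ fields gives the $U(k)$ theory. Each scalar is a meson, built from a matter fermion of the other side and one of the fermions that generate its CS term.

The tools are old. Transverse lattices are due to Bardeen and Pearson \cite{BP}. Griffin wrote pure CS theory as a chain of Wess-Zumino-Witten (WZW) models \cite{Griffin,CR}. Conformal embeddings are a standard way to build gapped phases from wires \cite{TK,LMT}, and the idea of deriving a 3d duality wire by wire is that of Mross, Alicea and Motrunich \cite{MAM}. What we add is the common parent theory and its consequences.

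Our statements have two different strengths. The equivalence of the lattice theories is exact, and its only input is two-dimensional non-Abelian bosonization. The identification of a lattice theory with a continuum Lagrangian is controlled when that Lagrangian is weakly coupled at the cutoff, which means large $k$ on the left of \eqref{master} and large $N$ on the right. In between, the lattice serves as a definition of the theory, and one side has a conformal critical point if and only if the other has the same one. We do not prove that such a point always exists, or that it is independent of the regulator.

\section{A simple example}

We begin with a single node and treat its neighbors as background fields.

\subsection{Two-dimensional ingredients}\label{sec:2d}

Spacetime is $\Sigma\times S^1$. The spin surface $\Sigma$ has coordinates $x^\mu$, $\mu=0,1$, with $x^\pm=(x^0\pm x^1)/\sqrt2$. The circle has coordinate $y$ and is divided into at least two cells of length $\epsilon$. Gauge fields live on copies of $\Sigma$, which we call planes, and have no two-dimensional kinetic term.

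Let $A,B$ be unitary connections on $\Sigma$, and let $G$ be a unitary matrix field transforming as $G\to h_AGh_B^{-1}$. The gauged WZW action at level one is
\begin{equation}\label{W}
W[G;A,B]=\frac1{8\pi}\int d^2x\,\tr D_\mu G\,(D^\mu G)^\dagger+\Gamma[G;A,B],\qquad DG=dG-iAG+iGB .
\end{equation}
The Wess-Zumino term $\Gamma$ is the level one CS action on a slab. The connection on the slab interpolates linearly from $B$ at the bottom to $G^{-1}AG+iG^{-1}dG$ at the top, where it is glued to $A$ by $G$. Our orientation is fixed by
\[
W[1;A,B]=\frac1{4\pi}\int d^2x\,\tr\,(A_+A_-+B_+B_--2A_+B_-).
\]
$W$ is additive on block diagonal configurations, and $W[1;A,A]=0$. It has the anomaly of a right-moving fermion coupled to $A$ and a left-moving fermion coupled to $B$. We always define chiral determinants so that their gauge variation agrees with that of $W$.

In a chain the anomalies cancel. Stacking the slabs gives
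\begin{equation}\label{chain}
\sum_jW[U_j;A_{j+1},A_j]=S_{CS}[\mathcal A]+\frac{\epsilon}{8\pi}\int d^3x\,\tr F_{y\mu}F_y{}^{\mu},
\end{equation}
where $\mathcal A$ is the interpolated 3d connection. If the lower plane is put in the first slot instead, $S_{CS}$ changes sign and the last term does not. Multiplying by $|\ell|$, we obtain \emph{links of level} $\ell=\pm|\ell|$. This is Griffin's lattice CS theory. Without matter it is exactly topological \cite{Wfact,CR}. Since $\ell$ is the level of a current algebra, it is the CS level in the Yang-Mills convention used in \eqref{master}.

We need two bosonization formulas. In both, $R$ and $L$ are matrices of right- and left-moving complex fermions.
\begin{itemize}
\item[(B1)] Let $R,L$ be $N\times n$, with $R\to h_bRh_A^{-1}$ and $L\to h_bLh_B^{-1}$. Integrating over the $SU(N)$ gauge field $b$ gives the $U(n)$ WZW model with action $N\,W[G;A,B]$, and $R^\dagger L=\mu\,G$.
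\item[(B2)] Let $R,L$ be $n\times k$, with $R\to h_ARh_a^{-1}$ and $L\to h_BLh_a^{-1}$. Suppose that $A$ and $B$ have the same determinant connection. Integrating over the $U(k)$ gauge field $a$ gives the $SU(n)$ WZW model with action $k\,W[H;A,B]$, and $RL^\dagger=\tilde\mu\,H$.
\end{itemize}
These are equivalences of conformal field theories (CFTs) \cite{Wbos,Affleck,FS}; see \cite{DGY,DG} for a modern account with the operator map. A gauge field with no kinetic term implements a coset \cite{GK}. It keeps the gauge invariant states that are primary under its left and right currents. The embedding $SU(N)_n\times U(n)_N\subset U(Nn)_1$ is conformal, and its branching rules \cite{NT} pair the representations of the two factors, so gauging one factor leaves the WZW model of the other. No infrared limit is involved. The constants $\mu,\tilde\mu$ depend on a normal ordering scale.

The dependence on $A,B$ follows because the two sides have the same currents and anomalies. In (B2) the common trace of $A$ and $B$ can be absorbed into $a$, and it also drops out of $W$. The remaining freedom is in gauge invariant counterterms. Some involve only the metric and spin structure, and we do not track them. The others are $\theta$-angles for $U(1)$ fields. In a chain, such an angle is a holonomy of the monopole symmetry around the $y$ circle and does not affect local dynamics. We choose phases so that $\mu,\tilde\mu>0$. All equalities below hold up to these counterterms.

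\subsection{Basic duality}\label{sec:basic}

Label positions in units of $\epsilon$. There are planes at integers $j$ and at half-integers $r$. Fermions live on \emph{wires} halfway between planes, and we write $s^\pm=s\pm\frac14$ for the wires next to the plane $s$. Thus $j^+=r^-$ when $r=j+\hf$. An $SU(N)$ gauge field $b_j$ lives on the integer planes, and a $U(k)$ gauge field $a_r$ on the half-integer planes. Each wire touches one plane of each kind and couples to the fields there.

The flavor spaces $\mathbb C^{N_f}$ and $\mathbb C^{N_s}$ are sums of blocks. Each block has a background gauge field, on either the integer or the half-integer planes. We write $C_y$ and $C'_y$ for the total $U(N_f)$ and $U(N_s)$ fields seen by the wire $y$. We require the blocks of $C'$ on integer planes to be special unitary, which avoids a mixed anomaly with $\tr a$. The matrices $u_s$ and $u'_s$ carry flavor indices across the plane $s$:
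\[
u_s\to h_{s^+}u_sh_{s^-}^{-1},\qquad u'_s\to h'_{s^-}u'_sh'^{\,-1}_{s^+}.
\]
They equal the identity in a block whose gauge field lives on $s$, and a link variable in the other blocks. The couplings $m,\kappa$ and $m',\kappa'$ are positive multiples of the identity in each block.

The two theories have the following fields.
\begin{center}
\begin{tabular}{|c|c|}
\hline\multicolumn{2}{|c|}{\bf Theory A}\\ \hline\hline
$a_r$ & $U(k)$ gauge field\\
$G_j$ & valued in $U(k+N_f)$\\
$\Psi_y$ & $N_s\times k$ fermion\\ \hline
\end{tabular}
\quad{\Large$\leftrightarrow$}\quad
\begin{tabular}{|c|c|}
\hline\multicolumn{2}{|c|}{\bf Theory B}\\ \hline\hline
$b_j$ & $SU(N)$ gauge field\\
$H_r$ & valued in $SU(N+N_s)$\\
$\psi_y$ & $N\times N_f$ fermion\\ \hline
\end{tabular}
\end{center}
Rows are fundamental and columns antifundamental. Both $\psi$ and $\Psi$ move right on the wires $j^-$ and left on the wires $j^+$. We call their minimally coupled kinetic terms $S_0$. We split $G$ and $H$ into blocks, with index 1 for color and 2 for flavor. The actions are
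\begin{align}
S_A&=N\sum_jW\big[G_j;\,a_{j+\hf}\oplus C_{j^-},\,a_{j-\hf}\oplus C_{j^+}\big]+S_0[\Psi]+\int d^2x\,(\mathcal L_A+\text{h.c.}),\nonumber\\
\mathcal L_A&=\mu\sum_j\tr\big(m\,G^{22}_ju_j\big)-\mu^2\sum_r\tr\big(\kappa\,G^{12\,\dagger}_{r-\hf}G^{21\,\dagger}_{r+\hf}u_r\big)\label{SA}\\
&\quad+\sum_r\tr\big(m'\,\Psi_{r^+}\Psi^\dagger_{r^-}u'_r\big)-\mu\sum_j\tr\big(\kappa'\,\Psi_{j^+}G^{11}_j\Psi^\dagger_{j^-}u'_j\big),\nonumber
\end{align}
and
\begin{align}
S_B&=k\sum_rW\big[H_r;\,b_{r-\hf}\oplus C'_{r^+},\,b_{r+\hf}\oplus C'_{r^-}\big]+S_0[\psi]+\int d^2x\,(\mathcal L_B+\text{h.c.}),\nonumber\\
\mathcal L_B&=\sum_j\tr\big(m\,\psi^\dagger_{j^-}\psi_{j^+}u_j\big)-\tilde\mu\sum_r\tr\big(\kappa\,\psi^\dagger_{r^-}H^{11}_r\psi_{r^+}u_r\big)\label{SB}\\
&\quad+\tilde\mu\sum_r\tr\big(m'\,H^{22}_ru'_r\big)-\tilde\mu^2\sum_j\tr\big(\kappa'\,H^{12\,\dagger}_{j+\hf}H^{21\,\dagger}_{j-\hf}u'_j\big).\nonumber
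\end{align}
For $N_s=0$, theory B is simply $N_f$ Wilson fermions coupled to $SU(N)$ links of level $-k$. We will see that the scalars of \eqref{master} are the off-diagonal blocks of $G$ and $H$.

\medskip
\noindent\textbf{Basic duality.} \emph{Theories A and B are equivalent for all $N,k\ge1$ and $N_f,N_s\ge0$, all couplings, and all backgrounds $C,C',u,u'$ as above. The matrices $u,u'$ need not be unitary.}
\medskip

To prove this, put an $N\times k$ fermion $\chi_y$, charged under $b$ and $a$, on every wire. Give it the chirality opposite to that of the matter fields:
\begin{center}
\begin{tabular}{c|ccccc}
position & $j$ & $j^+=r^-$ & $r$ & $r^+=(j+1)^-$ & $j+1$\\ \hline
gauge field & $b_j$ & & $a_r$ & & $b_{j+1}$\\
right-movers & & $\chi$ & & $\psi,\ \Psi$ & \\
left-movers & & $\psi,\ \Psi$ & & $\chi$ &
\end{tabular}
\end{center}
The parent theory P has dynamical fields $a,b,\chi,\psi,\Psi$ and no WZW fields. Its action consists of the fermion kinetic terms and $\int d^2x\,(\mathcal L_P+\text{h.c.})$, where
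\begin{align}
\mathcal L_P&=\sum_j\tr\big(m\,\psi^\dagger_{j^-}\psi_{j^+}u_j\big)-\sum_r\tr\big(\kappa\,\psi^\dagger_{r^-}\chi_{r^-}\chi^\dagger_{r^+}\psi_{r^+}u_r\big)\nonumber\\
&\quad+\sum_r\tr\big(m'\,\Psi_{r^+}\Psi^\dagger_{r^-}u'_r\big)-\sum_j\tr\big(\kappa'\,\Psi_{j^+}\chi^\dagger_{j^+}\chi_{j^-}\Psi^\dagger_{j^-}u'_j\big).\label{LP}
\end{align}
Every gauge field sees equally many left- and right-movers. The mixed Abelian anomalies vanish because $\tr b=0$ and $\tr C'_{r^+}=\tr C'_{r^-}$. So P is anomaly free.

First integrate over the $b_j$ at fixed $a$. The fermions charged under $b_j$ form the $N\times(k+N_f)$ matrices $R=(\chi_{j^+},\,\psi_{j^-})$ and $L=(\chi_{j^-},\,\psi_{j^+})$. No fermion is charged under two different $b_j$. The columns of $R$ couple to $a_{j+\hf}\oplus C_{j^-}$, and those of $L$ to $a_{j-\hf}\oplus C_{j^+}$. Formula (B1) therefore gives the WZW term of $S_A$, with
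\begin{equation}\label{dictG}
\mu\,G_j=\begin{pmatrix}\chi^\dagger_{j^+}\chi_{j^-}&\chi^\dagger_{j^+}\psi_{j^+}\\[2pt] \psi^\dagger_{j^-}\chi_{j^-}&\psi^\dagger_{j^-}\psi_{j^+}\end{pmatrix}.
\end{equation}
Bracket the $\kappa$ term of \eqref{LP} as $(\psi^\dagger\chi)(\chi^\dagger\psi)$ and the $\kappa'$ term as $\Psi(\chi^\dagger\chi)\Psi^\dagger$. The two brackets in the $\kappa$ term belong to different planes. Every term is then at most linear in the mesons of any one plane, and the other factors act as a source for them. Substituting \eqref{dictG} turns $\mathcal L_P$ into $\mathcal L_A$.

Now integrate instead over the $a_r$ at fixed $b$. The fermions charged under $a_r$ form the $(N+N_s)\times k$ matrices $R=\binom{\chi_{r^-}}{\Psi_{r^+}}$ and $L=\binom{\chi_{r^+}}{\Psi_{r^-}}$. Their rows couple to $b_{r-\hf}\oplus C'_{r^+}$ and $b_{r+\hf}\oplus C'_{r^-}$, which have the same determinant. Formula (B2) gives the WZW term of $S_B$, with
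\begin{equation}\label{dictH}
\tilde\mu\,H_r=\begin{pmatrix}\chi_{r^-}\chi^\dagger_{r^+}&\chi_{r^-}\Psi^\dagger_{r^-}\\[2pt] \Psi_{r^+}\chi^\dagger_{r^+}&\Psi_{r^+}\Psi^\dagger_{r^-}\end{pmatrix}.
\end{equation}
This time bracket the quartic terms as $\psi^\dagger(\chi\chi^\dagger)\psi$ and $(\Psi\chi^\dagger)(\chi\Psi^\dagger)$. Then $\mathcal L_P$ becomes $\mathcal L_B$.

It remains to justify the change of order and of brackets. At zero coupling each gauge integral imposes a coset condition on the fermion Fock space. The $SU(N)$ and $U(k)$ currents commute, so the conditions may be imposed in either order. Thus A, B and P are one CFT. Each term of \eqref{LP} is a product of distinct free fermions. It has no self-contractions, so both bracketings define the same operator in this CFT. The three theories are therefore the same CFT perturbed by the same operators. They have one Hilbert space and one Hamiltonian, and any cutoff or counterterm used to define it is common to all three. This proves the basic duality.

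As a check, we compute the two-dimensional scaling dimensions of the perturbations separately in A and B. The fundamental representation has weight
\[
h_{SU(N)_k}=\frac{N^2-1}{2N(N+k)},\qquad h_{U(k)_N}=\frac{Nk+1}{2N(N+k)}=\hf-h_{SU(N)_k}.
\]
Gauging subtracts $2h$, evaluated at the total level, for each plane on which a color index is contracted. With theory B on the left and theory A on the right,
\begin{align*}
\Delta_m&=1-2h_{SU(N)_{k+N_f}}=2h_{U(k+N_f)_N},\\
\Delta_\kappa&=1+2h_{SU(N+N_s)_k}-4h_{SU(N)_{k+N_f}}=4h_{U(k+N_f)_N}-2h_{U(k)_{N+N_s}} .
\end{align*}
The two computations agree. Both dimensions are below 2, so the perturbations are relevant. The primed couplings work in the same way.

The map from baryons to monopoles also follows. Under (B1), a baryon on the plane $j$ becomes an operator around which $\det G_j$ winds once. This winding forces the fluxes of $\tr a_{j\pm\hf}$ to differ by one unit, which is the definition of a monopole.

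\subsection{Continuum limits}\label{sec:cont}

We now show that A and B regularize the two sides of \eqref{master}. We take $u,u'$ unitary and set them to one by a choice of gauge.

\paragraph{Fermions.} At $H=1$ the field $\psi$ has dispersion relation
\[
E^2=p_x^2+|m-\tilde\mu\kappa\,e^{i\epsilon p_y}|^2 .
\]
There is one Dirac cone per component, with mass $\tilde\mu\kappa-m$. Similarly $\Psi$ has mass $m'-\mu\kappa'$. In both cases the mass is positive when the bonds across half-integer planes dominate.

The induced CS level is constant in each gapped phase, so we may compute it with the weaker bond switched off. The wires then pair into massive two-dimensional Dirac fermions. By anomaly matching, each leaves one unit of $\Gamma$, with the field seen by the right-mover in the first slot. Across an integer plane the right-mover is the lower wire. By \eqref{chain}, this gives level $-1$ to gauge fields on half-integer planes, and nothing to those on integer planes. Across a half-integer plane the right-mover is the upper wire, which gives level $+1$ to gauge fields on integer planes and nothing to the others. Taking the midpoint as usual, one flavor contributes
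\begin{equation}\label{halves}
+\tfrac12\ \text{ to fields on integer planes},\qquad -\tfrac12\ \text{ to fields on half-integer planes}.
\end{equation}

\paragraph{Scalars.} Define $M=\mu m$, $K=\mu^2\kappa$ and $Z_j=G^{22}_j$. The potential of theory A is
\[
V=\sum_j\Big[-\tr MZ_j+\tr K\,G_j^{12\,\dagger}G_{j+1}^{21\,\dagger}+\text{c.c.}\Big].
\]
Unitarity gives $G^{12\dagger}G^{12}=1-Z^\dagger Z$ and $G^{21}G^{21\dagger}=1-ZZ^\dagger$. Using these to complete the square, we find, up to a constant,
\begin{equation}\label{squares}
V=\sum_j\Big[\big\|(G^{12}_j+G^{21\,\dagger}_{j+1})K^{1/2}\big\|^2+\sum_{\alpha,\beta}(K_\alpha+K_\beta)\,\big|(Z_j)_{\alpha\beta}-z_\alpha\delta_{\alpha\beta}\big|^2\Big],\qquad z_\alpha=\frac{M_\alpha}{2K_\alpha}.
\end{equation}
Here $\alpha,\beta$ are flavor indices and $\|T\|^2=\tr T^\dagger T$. Since $|Z_{\alpha\alpha}|\le1$, the minimum for $z_\alpha\ge1$ is $G_j=U_j\oplus1$ with $U_j\in U(k)$. Near it we write
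\begin{equation}\label{param}
G=\begin{pmatrix}1&0\\0&e^{i\xi/2}\end{pmatrix}\Omega(\phi)\begin{pmatrix}U&0\\0&e^{i\xi/2}\end{pmatrix},\qquad
\Omega(\phi)=\begin{pmatrix}\sqrt{1-\phi\phi^\dagger}&\phi\\-\phi^\dagger&\sqrt{1-\phi^\dagger\phi}\end{pmatrix},
\end{equation}
where $\phi$ is a $k\times N_f$ matrix and $\xi$ is Hermitian.

At $\phi=\xi=0$ the WZW term splits into $N\,W[U_j;a_{j+\hf},a_{j-\hf}]+N\,W[1;C_{j^-},C_{j^+}]$. The first piece is a $U(k)$ link of level $N$. The second gives level $-N$ to flavor blocks on half-integer planes, and vanishes for blocks on integer planes.

Expanding further, the WZW term supplies kinetic terms $\frac N{4\pi}\tr D_\mu\phi^\dagger D^\mu\phi$ and $\frac N{8\pi}\tr D_\mu\xi D^\mu\xi$. At $\xi=0$ the first square in \eqref{squares} is the gradient term $\|(\phi_j-U_{j+1}^\dagger\phi_{j+1})K^{1/2}\|^2$. With $Z=1+i\xi-\hf\phi^\dagger\phi+\dots$ and $z_\alpha$ near 1, the second square is
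\[
2\tr K\xi^2+\tr(M-2K)\phi^\dagger\phi+\tfrac12\tr K(\phi^\dagger\phi)^2+\dots
\]
We set the velocities along $y$ to one by choosing $K=N/(4\pi\epsilon^2)$ and $\mu\kappa'=1/\epsilon$. Then $\xi$ has mass $2/\epsilon$ and decouples. The field $X=\sqrt{N/(4\pi\epsilon)}\,\phi$ has the Lagrangian
\begin{equation}\label{Lcont}
\mathcal L=\frac N{4\pi}\tr\Big(ada-\frac{2i}3a^3\Big)+\tr|DX|^2-\frac2{\epsilon^2}\tr\,(z-1)X^\dagger X-\frac{2\pi}{N\epsilon}\tr(X^\dagger X)^2+\dots
\end{equation}
Together with \eqref{halves}, this is $U(k)_{N-N_s/2}$ with $N_f$ scalars and $N_s$ fermions.

The same expansion applies to $H$, with $N\leftrightarrow k$ and $y$ reversed. The condition $\det H=1$ ties $\det U$ to the massive field $\xi$. We obtain $SU(N)_{-k+N_f/2}$ with $N_f$ fermions and $N_s$ scalars $Y$. The WZW term gives level $+k$ to blocks of $C'$ on integer planes, and nothing to the others.

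The fermions hop through $G^{11}=\sqrt{1-\phi\phi^\dagger}\,U$ or its analogue $H^{11}$. Their mass matrices, each in the normalization of its own theory, are therefore
\begin{equation}\label{yuk}
M_\Psi=m'-\frac1\epsilon+\frac{2\pi}N\,XX^\dagger,\qquad M_\psi=\frac1\epsilon-m-\frac{2\pi}k\,YY^\dagger .
\end{equation}
These are the mixed quartic couplings of the master duality. Their opposite signs were chosen in \cite{Benini,Jensen} to make the phases match. Here they are derived.

\paragraph{Corrections.} The lattice theories are invariant under boosts of $\Sigma$ and under the rotation $(x^1,y)\to(-x^1,-y)$. The rotation forbids operators such as $X^\dagger D_yX$ and $X^\dagger F_{01}X$. The only Lorentz violating operators of dimension at most three that remain are changes of velocity along $y$. A common velocity is a choice of units for $y$, and relative velocities are adjusted by $\kappa,\kappa'$. The other terms omitted from \eqref{Lcont} are irrelevant, apart from a sextic of order $1/N^2$.

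For $N\gg k,N_f,N_s$ the bosonic action of theory A is proportional to $N$, so loops at the scale $1/\epsilon$ are suppressed by $1/N$. The quartic in \eqref{Lcont} becomes strong only at energies of order $1/(N\epsilon)$, far below the cutoff. Theory A is then a weakly coupled regularization of the continuum theory. Theory B is one for $k\gg N,N_f,N_s$.

For example, take $N_f=1$ and $N_s=0$. At $k\gg N$ the lattice model has a critical point near $m=\tilde\mu\kappa$, described by weakly gauged Dirac fermions. At $N\gg k$ it has one near $m=2\mu\kappa$, described by the weakly gauged $O(2k)$ Wilson-Fisher fixed point. Thus the strongly coupled lattice fermion theory reaches the fixed point that Aharony's duality predicts.

\subsection{Deformations}\label{sec:def}

Formula \eqref{squares} also gives the global minima of the potential away from the critical point. We set $N_s=0$, and let $q$ be the number of flavors with $z_\alpha<1$.

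Suppose first that $q\le k$. The second square is minimized, entry by entry, only by
\[
Z_*=\operatorname{diag}\big(\min(z_\alpha,1)\big).
\]
This is realized by $G_j=\Omega(\phi_*)$, where $\phi_*$ has $q$ nonzero, mutually orthogonal columns of lengths $\sqrt{1-z_\alpha^2}$. Such a $\phi_*$ exists precisely because $q\le k$. The first square also vanishes there, so this is a global minimum.

To find all minima, note that any unitary matrix with lower block $Z_*$ has the form $(P_j\oplus1)\,\Omega(\phi_*)\,(Q_j\oplus1)$ with $P_j,Q_j\in U(k)$. The first square vanishes if and only if $Q_{j+1}P_j\phi_*=\phi_*$. Up to gauge transformations, the only remaining freedom is a link of the unbroken group.

The gauge group is therefore maximally Higgsed. At low energy $a$ is the direct sum of a $U(k-q)$ field and the flavor fields of the condensed blocks. The vacuum is described by $U(k-q)_N$, and the level of each condensed block rises by $N$. In theory B at weak coupling, lowering $m$ for the same $q$ flavors changes their masses from negative to positive. This gives $SU(N)_{-k+q}$ and raises the same flavor levels by $N$. The two weakly coupled regimes thus agree with level/rank duality.

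Now suppose that $N_f>k$, with a common $K$ and a common $z<1$. The matrix $1-Z^\dagger Z=G^{12\dagger}G^{12}$ has rank at most $k$. Hence at least $N_f-k$ of the singular values $\sigma_i$ of $Z$ equal one. Since $\operatorname{Re}\tr Z\le\sum_i\sigma_i$,
\[
\|Z-z\|^2\ \ge\ \sum_i(\sigma_i-z)^2\ \ge\ (N_f-k)(1-z)^2 .
\]
Equality requires $Z=1-(1-z)\Pi$, where $\Pi$ is an orthogonal projector of rank $k$. The first square can then vanish if and only if $\Pi$ is the same on all planes. The gauge group is completely broken, and the vacuum manifold is
\begin{equation}\label{grass}
\frac{U(N_f)}{U(k)\times U(N_f-k)} .
\end{equation}
This analysis is reliable at large $N$. By the basic duality, the lattice \emph{fermion} theory then breaks its flavor symmetry in the pattern proposed in \cite{KS}. The flavor bound plays no role in the duality itself. It only decides whether the Higgs phase has these Goldstone bosons.

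\subsection{The special case $N=1$}

For $N=1$ and $N_s=0$, both $b$ and $H$ are trivial, and theory B consists of $N_f$ free Wilson fermions. Theory A is then exactly solvable for every $k$. It has a continuous transition at $m=\tilde\mu\kappa$, described by $N_f$ free Dirac fermions. For $N_f\le k$ this is the duality of Chen and Zimet \cite{CZ}, in a different regularization. For $N_f>k$ it shows that the classical vacua \eqref{grass} do not survive down to $N=1$. The basic duality holds at all $N$, but a semiclassical reading of theory A need not.

\section{Quivers}

\subsection{Dualizing a node}\label{sec:rule}

Take any graph without self-loops. Each node $v$ carries either an $SU(n_v)$ gauge field on the integer planes or a $U(n_v)$ gauge field on the half-integer planes, with links of level $\ell_v$. We call a node \emph{standard} if it is $SU$ with $\ell_v<0$ or $U$ with $\ell_v>0$. Edges carry bifundamental matter of one of two kinds.
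\begin{itemize}
\item A \emph{fermionic} edge is an array of wires with the chiralities of $\psi$. It has one bond across integer planes and one across half-integer planes. Each bond contains the 11 block of whichever links of its two nodes cross that plane.
\item A \emph{scalar} edge is \emph{owned} by one of its ends, which must be standard. The link of the owner is enlarged by the rank of the other end, and the edge has the two couplings of $G$ in \eqref{SA} or of $H$ in \eqref{SB}. The role of the flavor link is played by the 11 block of the link of the other end.
\end{itemize}
By Section \ref{sec:cont}, the continuum level of a node $w$ is
\begin{equation}\label{levels}
\hat\ell_w=\ell_w\pm\frac{F_w}2-\sum\ell_v .
\end{equation}
The upper sign is for $SU$ nodes and the lower for $U$ nodes, and $F_w$ is the number of fermion flavors at $w$. The sum runs over scalar edges at $w$ that are owned by a neighbor $v$ of the same type, $SU$ or $U$, as $w$. A fermionic edge between two $U$ nodes also induces a mixed Abelian level, which vanishes when its mass is positive. There are no other mixed terms.

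\medskip
\noindent\textbf{Quiver duality.} \emph{Let $v$ be a standard node that owns all of its scalar edges. Make the replacement
\begin{equation}\label{rule}
SU(N)\ \text{with}\ \ell_v=-k\quad\leftrightarrow\quad U(k)\ \text{with}\ \ell_v=N,
\end{equation}
exchange the fermionic edges at $v$ with scalar edges owned by $v$, and keep every other $\ell_w$ fixed. The two lattice quivers are exactly equivalent.}
\medskip

For the proof, hold fixed all fields other than those of $v$ and its edges. Since $v$ owns its scalar edges, its gauge field appears in no WZW term but its own. Its link appears only in that term and in the couplings of the edges at $v$. This part of the action is therefore \eqref{SA} or \eqref{SB}, after conjugating or changing the sign of some wires if necessary. The neighbors supply $C,C',u,u'$. Neighbors on integer planes are $SU$ nodes, so the condition on $C'$ holds. The basic duality is an identity between functionals of these backgrounds, for arbitrary matrices $u,u'$. We multiply it by the weight of the remaining fields and integrate over them. This proves the claim.

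By \eqref{levels}, passing from $SU(N)$ to $U(k)$ lowers the continuum level of a neighbor by $N/2$ for each edge that was fermionic, and by $k/2$ for each edge that was scalar. The first shift is the rule of \cite{JK}. The new quiver belongs to the same class as the old one, so the operation can be repeated.

Reflecting $y$ gives the same rule for nodes with the opposite sign of $\ell_v$. It reverses the chiralities on their edges, and with them the signs in \eqref{halves}. Chiralities may be chosen edge by edge, and for a node with fermions one of the two choices always gives $\ell_v$ the required sign. So in any fermionic quiver, with any levels, any set of pairwise non-adjacent nodes can be bosonized exactly. Nodes that are never dualized may have any gauge invariant action. In particular, if $\ell_w=0$ one can keep just the kinetic term in \eqref{W}.

\subsection{Linear and circular quivers}

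Start with $SU(N_1)\times U(k_2)$, link levels $(-k_1,\,N_1+N_2)$, and one fermionic edge. Dualizing the first node gives
\begin{equation}\label{two}
\begin{array}{|c|c|c|}\hline &U(k_1)_{N_1}&U(k_2)_{N_2}\\ \hline X&\Box&\overline\Box\\ \hline\end{array}
\quad\leftrightarrow\quad
\begin{array}{|c|c|c|}\hline &SU(N_1)_{-k_1+\frac{k_2}2}&U(k_2)_{N_2+\frac{N_1}2}\\ \hline \psi&\Box&\overline\Box\\ \hline\end{array}
\end{equation}
This is the main conjecture of \cite{JK}, now as an identity of lattice theories and without the condition $k_1\ge k_2$. It holds in particular when all ranks and levels are comparable, where vector model techniques give no information.

The three-node duality of \cite{JK} comes from $U(k_1)\times SU(N_2)\times U(k_3)$ with link levels $(N_1+N_2,\,-k_2,\,N_2+N_3)$. Dualizing the middle node gives $U(k_1)_{N_1}\times U(k_2)_{N_2}\times U(k_3)_{N_3}$ with two scalars. Their mixed quartic couplings were left undetermined there. Putting $X=(X_1,X_2)$ in \eqref{Lcont}, we find that the quartic potential at the cutoff is proportional to
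\[
\tr(X_1^\dagger X_1)^2+\tr(X_2^\dagger X_2)^2+2\,\|X_1^\dagger X_2\|^2 .
\]

More generally, dualize any set of pairwise non-adjacent standard $SU$ nodes in a fermionic quiver. The potential is a sum of expressions \eqref{squares}, one for each dualized node. The links of the other nodes are unitary and commute with $M$ and $K$. They only replace $Z_j$ by $Z_ju_j$ and $G^{21\dagger}_{j+1}$ by $G^{21\dagger}_{j+1}u_{j+1/2}$, which does not change the lower bounds. All the bounds are attained at $u=1$.

We can thus read off the classical vacuum for any set of edges with $z<1$. Let $q_v$ be the total rank at the far ends of the chosen edges at $v$, and suppose $q_v\le k_v$. Then
\[
U(k_v)_{N_v}\ \to\ U(k_v-q_v)_{N_v},
\]
and each chosen edge raises the level at its far end by $N_v$.

The circular quiver of \cite{JK} has alternating $SU(N)$ and $U(n)$ nodes, with link levels $-k_1$ and $k_2+2N$. For $2n\le k_1$ the formula above gives all sixteen of its phases. When every scalar condenses,
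\[
[U(k_1)_N]^2\times[U(n)_{k_2}]^2\ \to\ [U(k_1-2n)_N]^2\times[U(n)_{k_2+2N}]^2 ,
\]
which is the breaking pattern that had to be assumed there.

\section{Bose/Bose and Fermi/Fermi dualities}

\subsection{Bose/Bose duality}

Orient the edges of a graph so that there is no directed cycle. This is possible for every graph without self-loops. Choose positive integers $N_v,k_v$ at each node. Then there is an exact equivalence between lattice quivers with continuum levels
\begin{equation}\label{bose}
\prod_vSU(N_v)_{-k_v+\sum_{w\to v}k_w}\quad\leftrightarrow\quad\prod_vU(k_v)_{N_v-\sum_{v\to w}N_w},
\end{equation}
where both sides have one bifundamental scalar on each edge.

To derive it, take $SU(N_v)$ nodes with $\ell_v=-k_v$, and let each edge be a scalar owned by its tail. By \eqref{levels} this is the left side. Order the nodes so that all arrows point forward, and dualize them in that order. When we reach $v$, its incoming edges have become fermionic, and it still owns its outgoing edges. The rule \eqref{rule} therefore applies. Each edge is dualized twice and ends as a scalar owned by its head. Each node ends as $U(k_v)$ with $\ell_v=N_v$, and \eqref{levels} gives the right side.

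The expansion of Section \ref{sec:cont} changes in one respect, because $u$ is now a block of an enlarged link. Write $\rho=\phi^\dagger\phi$ for the owner and $u=\sqrt{1-\rho'}$ for its neighbors. Then
\[
-2\operatorname{Re}\tr M\sqrt{1-\rho}\,\sqrt{1-\rho'}=\text{const}+\tr M(\rho+\rho')+\tfrac14\tr M(\rho-\rho')^2+\dots
\]
This shifts the critical values of the hopping parameters and leaves the quartic non-negative. Different edges may now have different velocities along $y$. Such a difference is a spin two perturbation, which by the unitarity bound is irrelevant at any fixed point with a single stress tensor.

For one arrow $1\to2$, with $SU$ ranks $(N_1+N_2,\,N_1)$ and $U$ ranks $(k_2,k_1)$, equation \eqref{bose} reads
\[
SU(N_1+N_2)_{-k_2}\times SU(N_1)_{k_2-k_1}\quad\leftrightarrow\quad U(k_2)_{N_2}\times U(k_1)_{N_1}.
\]
This is the Bose/Bose duality of \cite{JK}. The intermediate step is the fermionic theory in \eqref{two}, so all three are one lattice model. A chain $1\to2\to\dots\to n$ with $N_v=N$ and $k_v=v$ gives
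\[
[SU(N)_{-1}]^n\quad\leftrightarrow\quad U(1)_0\times\dots\times U(n-1)_0\times U(n)_N ,
\]
which was proposed in \cite{ABK}. Formula \eqref{bose} also covers graphs with branches and closed loops. A triangle, for instance, gives
\begin{multline*}
SU(N_1)_{-k_1}\times SU(N_2)_{k_1-k_2}\times SU(N_3)_{k_1+k_2-k_3}\\
\leftrightarrow\quad U(k_1)_{N_1-N_2-N_3}\times U(k_2)_{N_2-N_3}\times U(k_3)_{N_3}.
\end{multline*}

\subsection{Fermi/Fermi duality}

For $N_1,N_2>0$ the scalar theory in \eqref{two} has two regularizations, since either node may own the edge. Each has an exact fermionic dual. This relates
\begin{equation}\label{fermi}
SU(N_1)_{-k_1+\frac{k_2}2}\times U(k_2)_{N_2+\frac{N_1}2}\quad\text{and}\quad U(k_1)_{N_1+\frac{N_2}2}\times SU(N_2)_{-k_2+\frac{k_1}2},
\end{equation}
each with a bifundamental fermion. In \cite{JK} the flavor bounds forced $k_1=k_2$. Related dualities without such a constraint were proposed in \cite{ACK}, assuming the scenario of \cite{KS}.

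Unlike our other dualities, \eqref{fermi} is not an identity of lattice models, because it passes through two regularizations of one continuum theory. It is controlled for $N_1,N_2\gg k_1,k_2$, where both fermionic descriptions are strongly coupled. There both models reduce to the same scalar Lagrangian, up to irrelevant operators and small corrections to the couplings. The leading quartics in \eqref{Lcont} agree if the lattice spacings obey $N_1\epsilon_1=N_2\epsilon_2$. When $k_2=1$ there is only one quartic invariant, and both critical points are the weakly gauged $O(2k_1)$ Wilson-Fisher fixed point. In that regime the two fermionic theories flow to the same CFT for any $k_1$.

\section{Conclusion and Discussion}

We have shown that, on a transverse lattice, dualizing a node of a CS quiver amounts to exchanging the order of two integrals. No three-dimensional duality is assumed and no flavor bound is needed. The level shifts, the Higgsing pattern and the signs of the mixed quartic couplings all follow from the parent theory \eqref{LP}. The scalars join a ``level'' index to a flavor index, as they do in the brane picture of \cite{JKstring}, where they are strings between two stacks of branes.

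The main open question is dynamical. When the ranks and levels are all comparable, we know that the two sides have the same phase diagram, but not the order of their transitions. The answer can depend on the ultraviolet completion. For example, QCD$_3$ with a Yang-Mills term has first order transitions at large $N$ and fixed level \cite{ADFK}, whereas our one-flavor model has a continuous one. Since the parent theory is a perturbed rational CFT with an explicit Hamiltonian, this question may be accessible numerically.

We have not tracked gravitational CS terms, and we have treated only unitary groups. The embeddings $SO(N)_k\times SO(k)_N\subset SO(Nk)_1$ and $USp(2N)_k\times USp(2k)_N\subset SO(4Nk)_1$ suggest parents made of Majorana fermions, though their discrete topological terms will need care. Such parents would be the natural starting point for the two-index dualities conjectured at the end of \cite{JK}, which we have not derived.

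\end{document}
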